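\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\fR{\mathbf{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof of an $L_p$-estimate]
{A short proof of the $L_p$-estimate for diffusion equations related to
processes with non-stationary independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA(t)$ be the generators of an $\fR^d$-valued process whose increments are
independent but possibly non-stationary. I.~Kim, K.-H.~Kim and P.~Kim proved that
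$$
u_t=\cA(t)u+f,\qquad u(0,\cdot)=0,
$$
is uniquely solvable in $L_p((0,T);H^\phi_p)$, where $H^\phi_p$ is a
$\phi$-potential space, and that $\phi(\Delta)u$ is bounded by $f$ in $L_p$.
We give a short proof of their theorem. We add a small multiple of a fixed
operator to both sides of the equation and then absorb the added term. The
operator to be absorbed is bounded in every $L_q$ by a random translation and
small in $L_2$ by Plancherel's theorem, hence small in $L_p$. No kernel is
estimated. The smoothness of the symbol and the weak scaling of $\phi$, both
assumed in the original theorem, turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Particles that move by jumps are described by diffusion equations with non-local
operators. If the law of the jumps changes with time, the operator changes too,
and it need not do so continuously. For an $\fR^d$-valued process $X$ the
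resulting Cauchy problem is
\begin{equation}\label{main eqn}
u_t=\cA(t)u+f\quad\text{in }(0,T)\times\fR^d,\qquad u(0,\cdot)=0,
\end{equation}
where
\begin{equation}\label{generator}
\cA(t)\zeta(x):=\lim_{h\downarrow0}
\frac{\bE\,\zeta(x+X_{t+h}-X_t)-\zeta(x)}{h}.
\end{equation}

For operators close to the fractional Laplacian, $L_p$-estimates were obtained
by H.~Dong and D.~Kim \cite{DK} and by X.~Zhang \cite{Z}, among others.
I.~Kim, K.-H.~Kim and P.~Kim \cite[Theorem 2.13]{KKK} treated operators whose
order is described by a function $\phi$. They solved \eqref{main eqn} and proved
\begin{equation}\label{goal}
\|\phi(\Delta)u\|_{L_p((0,T)\times\fR^d)}\le N\|f\|_{L_p((0,T)\times\fR^d)}.
\end{equation}
Their proof builds a singular integral theory on cubes adapted to $\phi$,
including a Fefferman--Stein theorem, and verifies H\"ormander's condition by
weighted estimates of three kernels. R.~Mikulevi\v{c}ius and C.~Phonsom
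\cite{MP} also use H\"ormander's condition. C.~Gallarati and M.~Veraar \cite{GV}
handle measurable dependence on time by weighted inequalities and the
$H^\infty$-calculus. More recently, H.~Dong and J.~Ryu \cite{DR} treated very
singular L\'evy measures of a fixed order by a level set argument, and
J.-H.~Choi, J.~Kang and D.~Park \cite{CKP} obtained weighted estimates for
kernels comparable to that of a subordinate Brownian motion.

In this article we prove the theorem of \cite{KKK}, for all $1<p<\infty$ and
under fewer assumptions, by an absorption argument. Let $L$ be a
time-independent operator with a smooth symbol comparable to $\phi(|\xi|^2)$.
Adding $\eps Lu$ to both sides of \eqref{main eqn} gives
$$
\eps Lu=B_\eps(f+\eps Lu),\qquad
B_\eps:=\eps L\,(\partial_t-\cA(t)+\eps L)^{-1}.
$$
The operator $B_\eps$ is an average of copies of
$\eps L(\partial_t+\eps L)^{-1}$, translated along the paths of $X$. So its norm
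in $L_q$ is bounded independently of $\eps$. Its norm in $L_2$ is $O(\eps)$. By
interpolation its norm in $L_p$ is at most $1/2$ for small $\eps$, and then
$\|\eps Lu\|_{L_p}\le\|f\|_{L_p}$.

Besides the Plancherel and Riesz--Thorin theorems, we use only the multiplier
theorems of Mikhlin and Marcinkiewicz. Neither of these two applies to
\eqref{main eqn}, whose symbol depends on $t$ and is not smooth in $\xi$. We
apply them only to explicit functions built from $\phi$, as one does for the
heat equation.

The ingredients have a history. Random translations go back to N.~V.~Krylov
\cite{Kr} and were developed by Krylov and E.~Priola \cite{KP}. They are used
for non-local equations in \cite{Z} and in \cite[Section 5]{KKK}. In these works
the given operator is already the sum of a good operator and a generator, and
the translation removes the generator. Here we create such a sum by adding
$\eps L$. Interpolating a small $L_2$ bound with a crude $L_q$ bound is a
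familiar device, see for example \cite{DRF}. We have not seen the two combined
in this way. Our argument needs an underlying process, so it does not give the
auxiliary result \cite[Theorem 4.2]{KKK} on general pseudo-differential
operators.

Section \ref{sec main} contains the assumptions and the main result,
Theorem \ref{main thm}. Section \ref{sec const} deals with the operator $L$.
The estimate \eqref{goal} is proved for smooth functions in
Section \ref{sec apriori}, and existence and uniqueness follow in
Section \ref{sec proof}.

Our notation is as follows. We fix $T<\infty$ and put
$d_0:=\lfloor d/2\rfloor+1$. Functions are complex-valued. The norm of
$\bL_q:=L_q((0,T)\times\fR^d)$ is $\|\cdot\|_q$, and $(\cdot,\cdot)$ is the inner
product of $\bL_2$. The Fourier transform in $x$ is
$\hat\zeta(\xi)=\cF[\zeta](\xi)=\int e^{-ix\cdot\xi}\zeta(x)\,dx$, and
$a(D)\zeta:=\cF^{-1}[a\hat\zeta]$. As in \cite{KKK}, $\phi(\Delta)$ is the
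operator with symbol $\phi(|\xi|^2)$. We write $W^n_q$ for the Sobolev spaces on
$\fR^d$ and $W^\infty_1:=\bigcap_nW^n_1$. A function in $W^\infty_1$ belongs to
every $W^n_q$, and its Fourier transform decreases rapidly. The letter $N$ stands
for constants that may vary from place to place.

\section{PDEs with generators of stochastic processes}\label{sec main}

\subsection{Assumptions}
For $0<s\le t\le T$ put
$$
\chi(s,t,\xi):=\bE e^{i\xi\cdot(X_t-X_s)}.
$$

\begin{assumption}\label{as 1}
There are a function $\Psi(r,\xi)$ on $(0,T)\times\fR^d$, measurable in $r$, and
a constant $K_0>0$ such that
\begin{equation}\label{symbol}
\chi(s,t,\xi)=\exp\Big(\int_s^t\Psi(r,\xi)\,dr\Big),\qquad
|\Psi(r,\xi)|\le K_0(1+|\xi|)^{K_0}.
\end{equation}
\end{assumption}

\begin{assumption}\label{as 2}
There are a positive function $\phi\in C^{d_0}((0,\infty))$ and constants
$\delta,K>0$ such that
\begin{gather}
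|\chi(s,t,\xi)|\le e^{-\delta(t-s)\phi(|\xi|^2)},\qquad \xi\ne0,\label{decay}\\
|\lambda^n\phi^{(n)}(\lambda)|\le K\phi(\lambda),
\qquad \lambda>0,\quad 1\le n\le d_0.\label{phi}
\end{gather}
\end{assumption}

\begin{remark}\label{compare}
These conditions follow from \cite[Assumptions 2.1 and 2.2]{KKK}. There the
formula for $\chi$ in \eqref{symbol} is assumed together with
$|\Psi(t,\xi)\chi(s,t,\xi)|\le N(1+|\xi|)^N$, and letting $s\uparrow t$ gives our
bound on $\Psi$. Condition \eqref{phi} is assumed with $K=N_4$. Finally, the
increments of $X$ have the same laws as those of $X^1+X^2$, where $X^1$ and $X^2$
are independent and the symbol of $X^1$ satisfies
$\Re\Psi_{X^1}(r,\xi)\le-\delta_1\phi(|\xi|^2)$. Therefore
$$
|\chi(s,t,\xi)|\le\big|\bE e^{i\xi\cdot(X^1_t-X^1_s)}\big|
\le e^{-\delta_1(t-s)\phi(|\xi|^2)},
$$
which is \eqref{decay} with $\delta=\delta_1$. We do not use the other hypotheses
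of \cite{KKK}, such as the bounds on $D^\alpha_\xi\Psi_{X^1}$, the monotonicity
and weak scaling of $\phi$, and the local boundedness of $X^2$.
\end{remark}

\subsection{Examples}
All examples of \cite{KKK} that satisfy its assumptions are covered by
Remark \ref{compare}. The following ones go beyond them.

\begin{example}
Let $X$ be a pure jump additive process with L\'evy measures $\mu_t$ such that
$\sup_t\int(1\wedge|y|^2)\,\mu_t(dy)<\infty$. Then \eqref{symbol} holds, and
\eqref{decay} holds as soon as
$$
\int_{\fR^d}(1-\cos\xi\cdot y)\,\mu_t(dy)\ge\delta\phi(|\xi|^2).
$$
Let $a(t)$ be measurable and lie between two positive constants. With
$\phi(\lambda)=\lambda^{\alpha/2}$, $0<\alpha<2$, we may take
$\Psi=-a(t)\sum_j|\xi^j|^\alpha$. This symbol is excluded in
\cite[Remark 2.8]{KKK} and covered in \cite{DR}. With
$\phi(\lambda)=\log(1+\lambda)$, which has no lower scaling, we may take
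$\Psi=-a(t)\log(1+|\xi|^2)$. For this symbol the problem with $f=0$ and non-zero
initial data was solved in \cite{CK}.
\end{example}

\subsection{Solvability in $\phi$-potential spaces}
From now on Assumptions \ref{as 1} and \ref{as 2} are in force and $1<p<\infty$.
We first record some routine facts that give a meaning to \eqref{main eqn}.

\begin{lemma}\label{gen lem}
(i) The process $(X_t)_{0<t\le T}$ has a modification that is jointly measurable
in $(t,\omega)$.

(ii) The function $\Psi$ can be chosen jointly measurable. For almost every $t$
and all $\zeta\in W^\infty_1$, the limit \eqref{generator} exists and equals
$\Psi(t,D)\zeta$, and
\begin{equation}\label{A bound}
\|\cA(t)\zeta\|_{L_q}\le N(d,K_0)\|\zeta\|_{W^2_q},\qquad 1\le q<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=X_{t+h}-X_t$. Since $|e^z-1|\le|z|$ for $\Re z\le0$,
\begin{equation}\label{lip}
|\bE e^{i\xi\cdot Y}-1|\le hK_0(1+|\xi|)^{K_0}.
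\end{equation}
Averaging the real part over $|\xi|\le1$, and taking the imaginary part at the
coordinate vectors, we get
\begin{equation}\label{moments}
\bE(1\wedge|Y|^2)\le Nh,\qquad |\bE\sin Y^j|\le Nh.
\end{equation}

(i) Let $t_n=2^{-n}T\lceil2^nt/T\rceil$. By \eqref{moments},
$\sum_n\bE(1\wedge|X_{t_n}-X_t|^2)<\infty$, so $X_{t_n}\to X_t$ almost surely for
each $t$. Take $\lim_nX_{t_n}$ where it exists, and zero elsewhere.

(ii) The function $\chi$ is continuous in $(s,t)$ and in $\xi$, hence Borel. For
each $\xi$, the quotient $(\chi(t,t+h,\xi)-1)/h$ tends to $\Psi(t,\xi)$ for
almost every $t$. Redefine $\Psi$ as this limit where it exists, and zero
elsewhere; \eqref{symbol} is preserved. By Fubini's theorem, for almost every $t$
the limit exists for almost every $\xi$. For such $t$, Fourier inversion,
\eqref{lip} and dominated convergence give $\cA(t)\zeta=\Psi(t,D)\zeta$. By
Taylor's formula,
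$$
\Big\|\zeta(\cdot+y)-\zeta-\sum_j\zeta_{x^j}\sin y^j\Big\|_{L_q}
\le N(1\wedge|y|^2)\|\zeta\|_{W^2_q}.
$$
With \eqref{moments} this yields
$\|\bE\zeta(\cdot+Y)-\zeta\|_{L_q}\le Nh\|\zeta\|_{W^2_q}$, and Fatou's lemma
gives \eqref{A bound}.
\end{proof}

We work with these versions of $X$ and $\Psi$. Define
$$
Gf(t,x):=\int_0^t\bE f(s,x+X_t-X_s)\,ds.
$$
Minkowski's inequality gives, for $1\le q<\infty$,
\begin{equation}\label{G bound}
\|Gf(t,\cdot)\|_{L_q}\le\int_0^t\|f(s,\cdot)\|_{L_q}\,ds,\qquad
\|Gf\|_q\le T\|f\|_q,
\end{equation}
and for $f\in\bL_2$ we have
\begin{equation}\label{G hat}
\widehat{Gf}(t,\xi)=\int_0^t\chi(s,t,\xi)\hat f(s,\xi)\,ds.
\end{equation}

\begin{defn}[$\phi$-potential space]
The space $H^\phi_p$ is the domain of the closure in $L_p$ of the operator
$\phi(\Delta)$ defined on $C_c^\infty(\fR^d)$. It is a Banach space with the norm
$\|u\|_{L_p}+\|\phi(\Delta)u\|_{L_p}$.
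\end{defn}

The closure exists because $\phi(\Delta)$ is symmetric and, by
Lemma \ref{ell lem} below, maps $C_c^\infty(\fR^d)$ into every $L_q$,
$1<q<\infty$. Let $\cD$ be the set of restrictions to $(0,T]\times\fR^d$ of
functions in $C_c^\infty((0,\infty)\times\fR^d)$.

\begin{defn}[Solutions]\label{def sol}
Let $f\in\bL_p$. A function $u$ is a solution of \eqref{main eqn} if there are
$u_n\in\cD$ such that $u_n\to u$ in $L_p((0,T);H^\phi_p)$ and
$\partial_tu_n-\cA(t)u_n\to f$ in $\bL_p$.
\end{defn}

\begin{remark}
This is \cite[Definition 2.11]{KKK} with one necessary correction. The $u_n$ are
written there as elements of $C_c^\infty((0,T)\times\fR^d)$, but they must be
allowed to be non-zero at $t=T$, as they are in the existence proof of
\cite{KKK}. Otherwise Theorem \ref{apriori} and \eqref{G bound} would force
$Gf(T,\cdot)=0$, which fails for every non-zero $f\ge0$.
\end{remark}

By Remark \ref{compare}, the next theorem contains \cite[Theorem 2.13]{KKK}.

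\begin{thm}\label{main thm}
Let $1<p<\infty$ and let Assumptions \ref{as 1} and \ref{as 2} hold. For every
$f\in\bL_p$, equation \eqref{main eqn} has exactly one solution
$u\in L_p((0,T);H^\phi_p)$, namely $u=Gf$. With $N=N(d,p,K)$,
\begin{equation}\label{main est}
\|\phi(\Delta)u\|_p\le N\delta^{-1}\|f\|_p,\qquad
\|u\|_{L_p((0,T);H^\phi_p)}\le(T+N\delta^{-1})\|f\|_p.
\end{equation}
\end{thm}

We prove it in Section \ref{sec proof}.

\section{$L_p$-boundedness of a constant coefficient operator}\label{sec const}

In this section we construct the operator $L=\ell(D)$ of the introduction. We use
two classical results, see \cite[Theorem 6.2.7 and Corollary 6.2.5]{G}.

\begin{thm}\label{mult}
Let $1<q<\infty$.

(i) (Mikhlin) If $m\in C^{d_0}(\fR^d\setminus\{0\})$ and
$|\xi|^{|\alpha|}|D^\alpha m(\xi)|\le A$ for $|\alpha|\le d_0$, then $m$ is a
Fourier multiplier on $L_q(\fR^d)$ of norm at most $N(d,q)A$.

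(ii) (Marcinkiewicz) If $m$ is smooth off the coordinate hyperplanes of $\fR^n$
and $|z^\alpha D^\alpha m(z)|\le A$ for all $\alpha\in\{0,1\}^n$, then $m$ is a
Fourier multiplier on $L_q(\fR^n)$ of norm at most $N(n,q)A$.
\end{thm}

As $\phi$ has only $d_0$ derivatives, we mollify it. Fix a non-negative
$\eta\in C_c^\infty((1,2))$ with $\int\eta(r)\,dr/r=1$ and set
$$
\ell(\xi):=2^{-K}\int_0^\infty\phi(r)\,\eta\big(r/|\xi|^2\big)\,\frac{dr}{r},
\qquad\xi\ne0.
$$

\begin{lemma}\label{ell lem}
For every multi-index $\alpha$,
\begin{equation}\label{ell}
4^{-K}\phi(|\xi|^2)\le\ell(\xi)\le\phi(|\xi|^2),\qquad
|D^\alpha\ell(\xi)|\le N(\alpha,K)|\xi|^{-|\alpha|}\ell(\xi).
\end{equation}
If $1<q<\infty$, $\zeta\in W^\infty_1$ and $k\ge K_0/2$ is an integer, then
\begin{equation}\label{transfer}
\|\phi(\Delta)\zeta\|_{L_q}\le N(d,q,K)\|\ell(D)\zeta\|_{L_q},\qquad
\|\ell(D)\zeta\|_{L_q}\le N\|\zeta\|_{W^{2k}_q}.
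\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi} with $n=1$, we have $2^{-K}\le\phi(r)/\phi(\lambda)\le2^K$ for
$\lambda\le r\le2\lambda$. This gives the first part of \eqref{ell}, and the
second follows by differentiating $\eta$ under the integral.

Each of the functions $a=\phi(|\xi|^2)$, $\ell$, $(1+|\xi|^2)^k$ satisfies
$|D^\alpha a|\le N|\xi|^{-|\alpha|}a$ for $|\alpha|\le d_0$. Hence so do the
quotients $\phi(|\xi|^2)/\ell$ and $\ell/(1+|\xi|^2)^k$. Both are bounded, the
second because \eqref{symbol} and \eqref{decay} imply
$\delta\phi(|\xi|^2)\le K_0(1+|\xi|)^{K_0}$. Now apply Theorem \ref{mult}(i).
\end{proof}

For $\eps>0$ and $g\in\bL_2$ define $R_\eps g\in\bL_2$ by
$$
\widehat{R_\eps g}(t,\xi):=\int_0^t\eps\ell(\xi)e^{-\eps(t-s)\ell(\xi)}
\hat g(s,\xi)\,ds.
$$

\begin{lemma}\label{R lem}
For $1<q<\infty$ there is a constant $M_q=M_q(d,K)$, independent of $\eps$ and
$T$, such that $\|R_\eps g\|_q\le M_q\|g\|_q$ for all $g\in\bL_2\cap\bL_q$.
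\end{lemma}

\begin{proof}
If $g$ is extended by zero, $R_\eps$ is given on $(0,T)\times\fR^d$ by the
multiplier
$$
m(\tau,\xi)=\frac{\eps\ell(\xi)}{i\tau+\eps\ell(\xi)}
$$
on $\fR^{1+d}$. We have $|m|\le1$ and
$$
\tau\partial_\tau m=m^2-m,\qquad
\xi^j\partial_{\xi^j}m=(m-m^2)\,\xi^j\partial_{\xi^j}\log\ell.
$$
By induction, each expression $z^\alpha D^\alpha m$, with $z=(\tau,\xi)$ and
$\alpha\in\{0,1\}^{1+d}$, is a fixed polynomial in $m$ and the functions
$\xi^\beta D^\beta\log\ell$, $\beta\ne0$. These functions are bounded by
\eqref{ell}, so Theorem \ref{mult}(ii) applies.
\end{proof}

\section{An a priori estimate}\label{sec apriori}

This section is the core of the proof. Its result is the following.

\begin{thm}\label{apriori}
Let $u\in\cD$ and $f=u_t-\cA(t)u$. Then $u(t,\cdot)=Gf(t,\cdot)$ for
$0<t\le T$, and
$$
\|\phi(\Delta)u\|_p\le N(d,p,K)\,\delta^{-1}\|f\|_p.
$$
\end{thm}

For $\eps>0$ and $g\in\bL_2$ define $B_\eps g$ by
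$$
\widehat{B_\eps g}(t,\xi):=\int_0^t\eps\ell(\xi)e^{-\eps(t-s)\ell(\xi)}
\chi(s,t,\xi)\,\hat g(s,\xi)\,ds.
$$

\begin{lemma}\label{B lem}
For $1<q<\infty$ and $g\in\bL_2\cap\bL_q$,
$$
\|B_\eps g\|_2\le\frac{\eps}{\delta}\|g\|_2,\qquad
\|B_\eps g\|_q\le M_q\|g\|_q.
$$
\end{lemma}

\begin{proof}
By \eqref{decay} and $\ell\le\phi(|\xi|^2)$, the factor in front of $\hat g$ is
at most $\eps\ell e^{-\delta(t-s)\ell}$ in modulus. Since
$\int_0^\infty\eps\ell e^{-\delta r\ell}\,dr=\eps/\delta$, the first bound
follows from Young's inequality in $t$ and Plancherel's theorem in $x$.

For the second, take $h\in\bL_2\cap\bL_{q'}$, where $q'=q/(q-1)$. Put
$$
g_\omega(t,x):=g(t,x-X_t(\omega)),\qquad h_\omega(t,x):=h(t,x-X_t(\omega)).
$$
These translations preserve all $\bL_r$-norms. By Plancherel's theorem,
$$
(R_\eps g_\omega,h_\omega)=\frac1{(2\pi)^d}\int_{\fR^d}\int_0^T\!\!\int_0^t
\eps\ell e^{-\eps(t-s)\ell}\,e^{i\xi\cdot(X_t-X_s)}\,
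\hat g(s,\xi)\overline{\hat h(t,\xi)}\,ds\,dt\,d\xi.
$$
The modulus of the integrand does not depend on $\omega$ and is integrable by
Young's inequality. So we may take expectations under the integral, and
Lemma \ref{R lem} gives
$$
|(B_\eps g,h)|=|\bE(R_\eps g_\omega,h_\omega)|\le M_q\|g\|_q\|h\|_{q'}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Choose $q\in(1,\infty)$ and $\theta\in(0,1]$, depending only on $p$, such that
$1/p=\theta/2+(1-\theta)/q$. By Lemma \ref{B lem} and the Riesz--Thorin theorem,
\begin{equation}\label{half}
\|B_\eps g\|_p\le(\eps/\delta)^\theta M_q^{1-\theta}\|g\|_p=\tfrac12\|g\|_p,
\qquad g\in\bL_2\cap\bL_p,
\end{equation}
if we fix $\eps:=\delta\,(2M_q^{1-\theta})^{-1/\theta}$.

Put $w:=\eps\ell(D)u$. By \eqref{A bound} and \eqref{transfer}, both $f$ and $w$
belong to $\bL_2\cap\bL_p$. On the Fourier side, $\hat u(0,\xi)=0$ and
$$
\partial_t\hat u=\Psi\hat u+\hat f=(\Psi-\eps\ell)\hat u+(\hat f+\hat w).
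$$
Solving the first of these linear ODEs gives $u=Gf$, by \eqref{symbol} and
\eqref{G hat}. Solving the second and multiplying by $\eps\ell$ gives
$$
w=B_\eps(f+w).
$$
Thus $\|w\|_p\le\frac12\|f\|_p+\frac12\|w\|_p$ by \eqref{half}, that is,
$\|\ell(D)u\|_p\le\eps^{-1}\|f\|_p$. The first inequality in \eqref{transfer}
completes the proof.
\end{proof}

\begin{remark}
The same argument works if $\ell$ is the characteristic exponent of an arbitrary
symmetric L\'evy process and $|\chi(s,t,\xi)|\le e^{-\delta(t-s)\ell(\xi)}$. The
bound of Lemma \ref{R lem} is then a theorem of D.~Lamberton \cite{L}. An
elementary proof, with $M_q\le\max(q,q')+1$, was recently given by M.~Egert,
J.~Giesselmann and M.~Hoffmann \cite[Theorem 1.1]{EGH}. We obtain
$\|\ell(D)u\|_p\le N(p)\delta^{-1}\|u_t-\cA(t)u\|_p$ for $u\in\cD$, with a
constant independent of $d$ and $\ell$. This remark is not used below.
\end{remark}

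\section{Proof of Theorem \ref{main thm}}\label{sec proof}

It remains to check that smooth solutions produce enough right-hand sides.

\begin{lemma}\label{dense}
The set $\{u_t-\cA(t)u:u\in\cD\}$ is dense in $\bL_p$.
\end{lemma}

\begin{proof}
It suffices to approximate $f\in C_c^\infty((0,T)\times\fR^d)$. Put $v=Gf$. This
function vanishes for small $t$. Since $G$ commutes with derivatives in $x$,
\eqref{G bound} shows that $v(t,\cdot)$ is bounded in every $W^n_q$,
$1\le q<\infty$, uniformly in $t$. By \eqref{symbol} and \eqref{G hat},
$\hat v(t,\xi)=\int_0^t(\Psi\hat v+\hat f)(s,\xi)\,ds$. Fourier inversion gives
$v_t=\cA(t)v+f$, which belongs to $\bL_p$ by \eqref{A bound}.

Extend $v$ by zero to $t\le0$, reflect it evenly across $t=T$, mollify in
$(t,x)$, and cut off in $x$. This produces $u_n\in\cD$ such that
$\partial_tu_n\to v_t$ and $D^\alpha_xu_n\to D^\alpha_xv$ in $\bL_p$ for
$|\alpha|\le2$. By \eqref{A bound}, $\partial_tu_n-\cA(t)u_n\to f$ in $\bL_p$.
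\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
\textbf{Step 1} (Existence). By Lemma \ref{dense}, there are $u_n\in\cD$ such
that $f_n:=\partial_tu_n-\cA(t)u_n\to f$ in $\bL_p$. By Theorem \ref{apriori} and
\eqref{G bound}, the estimates \eqref{main est} hold for the pairs $(u_n,f_n)$
and $(u_n-u_m,f_n-f_m)$. Hence $u_n$ converges in $L_p((0,T);H^\phi_p)$. Its
limit is a solution and satisfies \eqref{main est}.

\textbf{Step 2} (Uniqueness). Let $u$ be any solution, let $u_n$ be as in
Definition \ref{def sol}, and put $f_n:=\partial_tu_n-\cA(t)u_n$. Then
$u_n=Gf_n$ by Theorem \ref{apriori}. Letting $n\to\infty$ and using
\eqref{G bound}, we get $u=Gf$.
\end{proof}

\end{document}
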